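\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Deleting dimensions from finite Euclidean sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper studies how much an $n$-point Euclidean set must be distorted in order to fit in $\mathbb{R}^{n-1-k}$.
We prove that the worst-case distortion is $1+(1+o(1))\sqrt{k}/n$ when $k\to\infty$ and $k=n^{o(1)}$, and we find the sharp constant for each fixed $k\in\{1,2,3,7,23\}$.
In these cases, no set is asymptotically harder to flatten than the regular simplex.
For the simplex itself, this is the problem of minimizing the ratio of the largest distance to the smallest, which Sch\"{u}tte solved for $d+2$ points in $\mathbb{R}^d$.
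We solve it exactly for $d+3$, $d+4$, $d+8$ and $d+24$ points in infinitely many dimensions, and asymptotically for $d+k$ points whenever $k\to\infty$ and $k=o(d)$.
\end{abstract}

\section{Introduction}

Any $n$ points in a Euclidean space fit in $n-1$ dimensions, and one would like to know the price of using fewer.
An early instance of this question is due to Bateman and Erd\H{o}s~\cite{BatemanE:51}, who asked for the least diameter of $n$ points in the plane with mutual distances at least $1$; this amounts to flattening a regular simplex as faithfully as possible.
Today, the best known instance is the Johnson--Lindenstrauss lemma~\cite{JohnsonL:84}, which flattens every $n$-point set into $O(\epsilon^{-2}\log n)$ dimensions with distortion $1+\epsilon$.

In this paper, we consider the high-precision end of the problem, where only a few dimensions are deleted.
Our main result gives the optimal number of deleted dimensions, including the leading constant:
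If $\epsilon n\to\infty$ and $\epsilon n=n^{o(1)}$, then the least dimension that accommodates every $n$-point Euclidean set with distortion $1+\epsilon$ is
\[
n-(1+o(1))\,\epsilon^2n^2.
\]
The proof shows that a packing of nearly orthogonal lines, which readily gives a way to flatten the simplex, can be used to flatten every other set at the same asymptotic cost.

\subsection{Preliminaries}

Throughout, $[n]:=\{1,\ldots,n\}$ and $\mathbf{1}$ is the all-ones vector.
For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ denote the operator norm, the Frobenius norm and the largest absolute value of an entry.
The \textbf{distortion} of an injective map $f$ between finite Euclidean sets is the largest of the ratios $\|f(x)-f(y)\|/\|x-y\|$ divided by the smallest.
For $1\leq k\leq n-2$, let $c(n,k)$ be the least number such that every $n$-point Euclidean set maps into $\mathbb{R}^{n-1-k}$ with distortion at most $c(n,k)$.
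Let $\rho(n,k)$ be the least possible ratio of the largest distance to the smallest among $n$ points in $\mathbb{R}^{n-1-k}$.
This is the distortion required by the regular simplex, and so
\[
\rho(n,k)\leq c(n,k).
\]

All of our asymptotic upper bounds come from the following objects:

\begin{definition}
An $(N,k,\theta)$-\textbf{template} is a real symmetric $N\times N$ matrix $S$ with $\|S\|_\infty\leq1$ whose largest eigenvalue is $\theta\geq1$ and has multiplicity at least $k$.
\end{definition}

When $S$ has zero diagonal, $I-S/\theta$ is the Gram matrix of $N$ unit vectors in $\mathbb{R}^{N-k}$ whose inner products are at most $1/\theta$ in absolute value.
Templates therefore encode packings of lines, and Bukh and Cox~\cite{BukhC:20} used them for this purpose.
Our lower bounds involve the constant
\[
\alpha_k:=\frac{(k-1)\sqrt{k+2}+2}{k(k+1)},
\]
which satisfies $\alpha_k\sqrt{k}\to1$ as $k\to\infty$.
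It enters through a bound on maximal projection constants:

\begin{proposition}[\cite{BukhC:20,DeregowskaL:23}; see Theorem~4.1 in~\cite{SivashankarTW:26} for this form]
\label{prop.projection}
Every real $n\times n$ orthogonal projection $P$ of rank $k$ satisfies $\sum_{i,j}|P_{ij}|\leq k\alpha_kn$.
\end{proposition}

\subsection{The state of play}

For arbitrary sets, the optimal dimension is now known up to a constant factor.
Lower bounds of Larsen and Nelson~\cite{LarsenN:17} and of Alon and Klartag~\cite{AlonK:17}, together with a recent upper bound of Jain~\cite{Jain:26}, show that it has order $\min\{n,\epsilon^{-2}\log(2+\epsilon^2n)\}$.
In particular, Jain's theorem gives $c(n,k)\leq1+O(n^{-1/2})$ for $k\leq n/2$.
When $\epsilon$ is much smaller than $n^{-1/2}$, these results say only that the answer has order $n$, and they do not decide whether even one dimension can be saved.

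For the simplex, Sch\"{u}tte~\cite{Schutte:63} proved in 1963 that
\begin{equation}
\label{eq.schutte}
\rho(n,1)^2=\frac{2pq}{2pq-n},
\qquad
p=\lfloor n/2\rfloor,
\quad
q=\lceil n/2\rceil;
\end{equation}
see also~\cite{Seidel:69,Barany:94}.
For $k\geq2$, the only earlier exact values we know of concern low dimensions, as in~\cite{BatemanE:51,BezdekF:99}.

Two neighboring problems are better understood.
Bukh and Cox~\cite{BukhC:20} found optimal packings of $d+k$ lines in $\mathbb{R}^d$ for $k\in\{1,2,3,7,23\}$ and infinitely many $d$, along with nearly optimal packings for large fixed $k$.
Sivashankar, Tang and Wakhare~\cite{SivashankarTW:26} used Proposition~\ref{prop.projection} to bound the $(k+1)$st eigenvalue of a graph, matching constructions of Linz~\cite{Linz:23}.
Our treatment of the simplex adapts the arguments in these papers.
The main difficulty lies with arbitrary sets, whose distances may occupy many scales and whose points may be arbitrarily close to affinely dependent.

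\subsection{Roadmap}

Section~\ref{sec.simplex} proves a lower bound on $\rho(n,k)$ and gives five infinite families that attain it.
Section~\ref{sec.incidence} builds templates that attain it asymptotically whenever $k\to\infty$ and $k=o(n)$.
Section~\ref{sec.arbitrary} contains the main result, Theorem~\ref{thm.main}.
Its proof uses a structural fact about finite Euclidean sets, which we isolate in its own subsection.
Table~\ref{table} collects the constants for small $k$.

\section{Optimal almost equilateral sets}
\label{sec.simplex}

Points in a space of small dimension have many affine dependencies, and each dependency forces some distances to be longer than others.
The following lemma quantifies this; its bookkeeping follows the proof of Theorem~2.3 in~\cite{SivashankarTW:26}.

\begin{lemma}
\label{lem.lower}
For $1\leq k\leq n-2$, we have $\rho(n,k)^{-2}\leq1-2/(\alpha_kn)$.
In particular,
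\[
c(n,k)\geq\rho(n,k)\geq1+\frac{1}{\alpha_kn}.
\]
\end{lemma}

\begin{proof}
Take $\{x_i\}_{i\in[n]}$ in $\mathbb{R}^{n-1-k}$ whose squared distances $D_{ij}$ lie in $[1,R]$ for $i\neq j$.
The vectors $v\in\mathbb{R}^n$ with $\sum_iv_i=0$ and $\sum_iv_ix_i=0$ form a space of dimension at least $k$, and each satisfies $v^\top Dv=-2\|\sum_iv_ix_i\|^2=0$.
Let $P$ be the orthogonal projection onto a $k$-dimensional space of such vectors, and let $m$ be the sum of the absolute values of its negative entries.
The entries of $P$ sum to zero, and so $2m=\sum_{i,j}|P_{ij}|\leq k\alpha_kn$.
Since $\operatorname{tr}P=k$, the positive off-diagonal entries sum to $m-k$.
Hence
\[
0=\sum_{i\neq j}P_{ij}D_{ij}\leq R(m-k)-m,
\]
which gives $1/R\leq1-k/m\leq1-2/(\alpha_kn)$.
The second claim follows from $(1-2t)^{-1/2}\geq1+t$.
\end{proof}

In the other direction, templates produce almost equilateral sets:

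\begin{lemma}
\label{lem.upper}
Let $S$ be an $(n,k,\theta)$-template whose diagonal entries all equal $s<\theta-1$, and suppose its $\theta$-eigenspace contains a $k$-dimensional subspace orthogonal to $\mathbf{1}$.
Then
\[
\rho(n,k)^2\leq\frac{\theta-s+1}{\theta-s-1}.
\]
\end{lemma}

\begin{proof}
The matrix $\theta I-S$ is the Gram matrix of some $\{x_i\}_{i\in[n]}$.
The given subspace consists of affine dependencies of these points, so their affine span has dimension at most $n-1-k$.
For $i\neq j$, we have $\|x_i-x_j\|^2=2(\theta-s+S_{ij})$.
\end{proof}

For each $k\in\{1,2,3,7,23\}$, there are $N=k(k+1)/2$ unit vectors $\{\varphi_i\}_{i\in[N]}$ in $\mathbb{R}^k$ with pairwise inner products $\pm1/\sqrt{k+2}$ and $\sum_i\varphi_i\varphi_i^\top=(N/k)I$; see~\cite{LemmensS:73}.
If $G$ is their Gram matrix, then $S_k:=I+\sqrt{k+2}\,(G-I)$ has entries $\pm1$ and unit diagonal.
Its largest eigenvalue is
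\[
1+\sqrt{k+2}\cdot\frac{k-1}{2}=\alpha_kN,
\]
with eigenvectors $\{\langle\varphi_i,x\rangle\}_{i\in[N]}$ for $x\in\mathbb{R}^k$.
Thus $S_k$ is an $(N,k,\alpha_kN)$-template.

\begin{theorem}
\label{thm.exact}
Let $(k,L)$ be one of $(1,2)$, $(2,3)$, $(3,12)$, $(7,28)$ and $(23,552)$.
If $n\geq k+2$ is a multiple of $L$, then
\[
\rho(n,k)=\Big(1-\frac{2}{\alpha_kn}\Big)^{-1/2}.
\]
\end{theorem}

\begin{proof}
For any $\sigma\in\{\pm1\}^{n/N}$, the matrix $S_k\otimes\sigma\sigma^\top$ is an $(n,k,\alpha_kn)$-template with unit diagonal, and $\alpha_kn>2$ in each case.
Its top eigenvectors are orthogonal to $\mathbf{1}$ as soon as either the entries of $\sigma$ or the vectors $\varphi_i$ sum to zero.
For $k\in\{1,3,23\}$, the number $n/N$ is even, and we take $\sigma$ to sum to zero.
For $k=2$, take the $\varphi_i$ to be the vertices of an equilateral triangle, and for $k=7$, take the normalized permutations of $(3,3,-1,\ldots,-1)\in\mathbb{R}^8$.
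Now combine Lemmas~\ref{lem.lower} and~\ref{lem.upper}.
\end{proof}

For example, when $3$ divides $d$, the least diameter of $d+3$ points in $\mathbb{R}^d$ with mutual distances at least $1$ is $\sqrt{1+3/d}$.
This is attained by three congruent regular simplices centered at the origin in orthogonal subspaces, just as two such simplices attain \eqref{eq.schutte} for even $n$.
The pattern stops here:
Four orthogonal simplices have inverse squared ratio $1-4/n$, whereas the diagonals of the icosahedron lead to the larger value $1-3(\sqrt{5}-1)/n$.

\section{Templates from incidence structures}
\label{sec.incidence}

For large $k$, we need templates with $N/\theta$ close to $\sqrt{k}$ and with $N$ not much larger than $k$.
We obtain them by placing nearly orthogonal sign vectors on lines of an affine plane.
This is a variant of the constructions in~\cite{WocjanB:05} and Section~5 of~\cite{FickusJM:18}, with Legendre symbols in place of Hadamard matrices.

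\begin{lemma}
\label{lem.net}
For every odd prime $q$ and integer $2\leq R<q$, there is an $(Rq^2,\,q(q-R),\,(R-1)q+1)$-template with zero diagonal.
\end{lemma}

\begin{proof}
Let $\chi$ be the Legendre symbol on $\mathbb{F}_q$, and recall that $\sum_a\chi(x-a)\chi(x'-a)$ equals $q-1$ if $x=x'$ and $-1$ otherwise.
Fix $R$ slopes in $\mathbb{F}_q$.
For each line $\ell\subseteq\mathbb{F}_q^2$ with one of these slopes and each $a\in\mathbb{F}_q$, define $\varphi_{\ell,a}\colon\mathbb{F}_q^2\to\mathbb{R}$ to be $\chi(x-a)$ at $(x,y)\in\ell$ and zero off $\ell$.
These $Rq^2$ vectors have squared norm $q-1$.
Two of them on the same line have inner product $-1$, and two on different lines have inner product in $\{0,\pm1\}$.
So if $G$ is their Gram matrix, then $S=G-(q-1)I$ has zero diagonal and $\|S\|_\infty\leq1$.
The nonzero eigenvalues of $G$ are those of
\[
\sum_{\ell,a}\varphi_{\ell,a}\varphi_{\ell,a}^\top=q\sum_{j\in[R]}(I-\Pi_j),
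\]
where $\Pi_j$ projects orthogonally onto the $q$-dimensional space of functions that are constant on lines of the $j$th slope.
The largest of these eigenvalues is $Rq$, with multiplicity at least $q^2-Rq$.
\end{proof}

Suppose $k\to\infty$ and $R\to\infty$ with $R\leq k^{1/4}$, and let $q$ be the least prime exceeding $\sqrt{k}+R$.
Then $q(q-R)\geq k$, and $q=(1+o(1))\sqrt{k}$ by the prime number theorem.
Lemma~\ref{lem.net} therefore gives $(N,k,\theta)$-templates with zero diagonal and
\begin{equation}
\label{eq.large templates}
N=(1+o(1))Rk,
\qquad
\frac{N}{\theta}=(1+o(1))\sqrt{k}.
\end{equation}

\begin{theorem}
\label{thm.simplex}
If $k\to\infty$ and $k=o(n)$, then $\rho(n,k)=1+(1+o(1))\sqrt{k}/n$.
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem.lower}.
For the upper bound, take $S$ as in \eqref{eq.large templates} with $R=\lfloor\min\{k^{1/4},\sqrt{n/k}\}\rfloor$, so that $N=o(n)$.
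Put $m=2\lfloor n/(2N)\rfloor$, pick $\sigma\in\{\pm1\}^m$ with sum zero, and pad $S\otimes\sigma\sigma^\top$ with zeros to order $n$.
The result satisfies the hypotheses of Lemma~\ref{lem.upper} with $s=0$ and largest eigenvalue $m\theta=(1+o(1))n/\sqrt{k}$.
\end{proof}

Equivalently, when $\epsilon d\to\infty$ and $\epsilon^2d\to0$, the largest subset of $\mathbb{R}^d$ whose distances agree up to a factor of $1+\epsilon$ has $d+(1+o(1))\epsilon^2d^2$ points.

\section{Arbitrary point sets}
\label{sec.arbitrary}

We now pass from the simplex to all sets.
When a single dimension is deleted, averaging gives an exact answer:

\begin{proposition}
\label{prop.one}
For every $n\geq3$, we have $c(n,1)=\rho(n,1)$.
\end{proposition}

\begin{proof}
Let $D$ be the matrix of squared distances of $n$ points, and let $R$ be the value in \eqref{eq.schutte}.
Split $[n]$ uniformly at random into parts of sizes $p$ and $q$, and let $v$ equal $1/p$ on the first part and $-1/q$ on the second.
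Obtain $D_t$ from $D$ by multiplying the entries within each part by $t$.
If $\overline{D}$ is the average off-diagonal entry of $D$, then
\[
\mathbb{E}\,v^\top D_Rv=\big(R(2-\tfrac{1}{p}-\tfrac{1}{q})-2\big)\overline{D}=0.
\]
Fix a split for which $v^\top D_Rv\geq0$.
On $\mathbf{1}^\perp$, the form $-D_1$ is positive semidefinite while $-D_R$ is not positive definite, and so $-D_t$ is positive semidefinite and singular for some $t\in[1,R]$.
By Schoenberg's criterion~\cite{Schoenberg:35}, this means that $D_t$ is the matrix of squared distances of $n$ points in $\mathbb{R}^{n-2}$.
\end{proof}

For $k\geq2$, several eigenvalues must vanish simultaneously, and the intermediate value theorem no longer suffices.
We prove instead that every template of moderate size applies to every point set:

\begin{theorem}
\label{thm.transfer}
For every $\eta\in(0,1/2)$, there exist $\gamma>0$ and $n_0$ with the following property.
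If $n\geq n_0$ and there is an $(N,k,\theta)$-template with $N\leq n^\gamma$, then
\[
c(n,k)^2\leq\frac{1+\epsilon}{1-\epsilon},
\qquad
\epsilon=\frac{1+2\eta}{(1-\eta)^4}\cdot\frac{N}{\theta n}.
\]
\end{theorem}

Our main result follows:

\begin{theorem}
\label{thm.main}
Let $n\to\infty$.
\begin{itemize}
\item[(a)]
If $k\in\{1,2,3,7,23\}$, then $c(n,k)=1+(\alpha_k^{-1}+o(1))/n$.
\item[(b)]
If $k\to\infty$ and $k=n^{o(1)}$, then $c(n,k)=1+(1+o(1))\sqrt{k}/n$.
\end{itemize}
In both cases, the same formula holds for $\rho(n,k)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem.lower} gives the lower bounds.
For the upper bounds, apply Theorem~\ref{thm.transfer} with $\eta$ arbitrarily small.
In (a), use the template $S_k$.
In (b), use \eqref{eq.large templates} with $R=\lfloor k^{1/4}\rfloor$, for which $N=n^{o(1)}$.
\end{proof}

Since $c(n,k)$ is nondecreasing in $k$, part (b) gives the dimension formula in the introduction.
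Two cases are not settled here.
For the other fixed values of $k$, we obtain $c(n,k)=1+\Theta(1/n)$, but we do not determine the constant.
Also, we do not know whether part (b) extends to all $k=o(n)$, as Theorem~\ref{thm.simplex} does.

The rest of this section proves Theorem~\ref{thm.transfer}.

\subsection{Finding centers: An aside}

If the vectors $x_i-o$ are pairwise orthogonal with lengths $h_i$, then $\|x_i-x_j\|^2=h_i^2+h_j^2\geq2h_ih_j$, with equality for a regular simplex.
It turns out that every finite set nearly satisfies this inequality for nearly all pairs, provided we allow a small number of centers in place of $o$.

\begin{lemma}
\label{lem.centers}
For every $\eta\in(0,1/2)$, there exists $\delta\in(0,1)$ such that the following holds for all sufficiently large $n$.
Given distinct points $\{x_i\}_{i\in[n]}$ in a Euclidean space, there is a nonempty set $\mathcal{C}$ of at most $n^{3/4}$ points of that space for which the numbers $h_i:=\operatorname{dist}(x_i,\mathcal{C})$ satisfy
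\begin{equation}
\label{eq.good pair}
\|x_i-x_j\|^2\geq2(1-\eta)h_ih_j
\end{equation}
for all but at most $n^{2-\delta}$ pairs $(i,j)\in[n]^2$.
\end{lemma}

The proof combines a potential function with dependent random choice (see~\cite{FoxS:11}).

\begin{proof}
Given $\mathcal{C}$, define
\[
K_{ij}:=\frac{\|x_i-x_j\|^2}{2h_ih_j},
\qquad
\Psi(\mathcal{C}):=\sum_{i,j\in[n]}\min\{K_{ij},1\},
\]
with $K_{ij}=\infty$ when $h_ih_j=0$.
Enlarging $\mathcal{C}$ does not decrease any $K_{ij}$.
Let $e(\kappa)$ denote the fraction of pairs $(i,j)\in[n]^2$ with $K_{ij}<\kappa$.

For each $i$, let $\mathcal{N}_i$ index $\lceil\sqrt{n}\rceil$ of the given points that are nearest to $x_i$, including $x_i$ itself.
A sample of $\lfloor\sqrt{n}\log n\rfloor+1$ independent uniform indices misses a given $\mathcal{N}_i$ with probability less than $1/n$, and so some such sample meets every $\mathcal{N}_i$.
Initialize $\mathcal{C}$ with the corresponding points.
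Then, as long as some point of the space increases $\Psi$ by at least $n^{3/2}$ when added to $\mathcal{C}$, add it.
Since $0\leq\Psi\leq n^2$, there are at most $\sqrt{n}$ additions, and the final set has $|\mathcal{C}|\leq n^{3/4}$.
We work with this final set from now on.

If $j\notin\mathcal{N}_i$ and $i\notin\mathcal{N}_j$, then $\|x_i-x_j\|\geq\max\{h_i,h_j\}$.
It follows that $e(1/2)\leq4n^{-1/2}$.
We claim that for each $\kappa\in[1/2,1)$, there are $t$ and $C$ depending only on $\kappa$ such that
\begin{equation}
\label{eq.bootstrap}
e(\kappa^{3/4})\leq e(\kappa)+C\big(e(\kappa)^{1/t}+n^{-1/(2t+2)}\big).
\end{equation}
Starting from $1/2$, the iterates of $\kappa\mapsto\kappa^{3/4}$ exceed $1-\eta$ after a number of steps that depends only on $\eta$, and so \eqref{eq.bootstrap} implies the lemma.

To prove \eqref{eq.bootstrap}, fix an integer $t$ with $1-1/t\geq\kappa^{1/4}$.
Call $i$ and $j$ adjacent if $\kappa\leq K_{ij}<\kappa^{3/4}$, and let $p=e(\kappa^{3/4})-e(\kappa)$ be the fraction of adjacent pairs.
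If $(p/2)^t\leq2t^2e(\kappa)$, we are done, so assume otherwise.
Let $I$ be the set of indices with at least $pn/2$ neighbors; the degrees of its members sum to at least $pn^2/2$.
Draw $j_1,\ldots,j_t$ independently and uniformly from $[n]$, and let $J$ be the set of their common neighbors in $I$.
Jensen's inequality gives $\mathbb{E}|J|\geq(p/2)^tn$, while the probability that $K_{j_aj_b}<\kappa$ for some $a\neq b$ is at most $t^2e(\kappa)$.
Hence there is an outcome with
\[
|J|\geq\tfrac{1}{2}(p/2)^tn>0
\qquad\text{and}\qquad
K_{j_aj_b}\geq\kappa\quad\text{for all }a\neq b.
\]
Adjacent pairs have finite $K_{ij}$, so $h_{j_a}>0$ for every $a$ and $h_i>0$ for every $i\in J$.
Put
\[
w=\frac{1}{t}\sum_{a}\frac{1}{h_{j_a}},
\qquad
\pi_a=\frac{1}{twh_{j_a}},
\qquad
o=\sum_a\pi_ax_{j_a},
\qquad
r^2=\sum_a\pi_a\|x_{j_a}-o\|^2.
\]
The weights $\pi_a$ sum to $1$, and so $r^2=\frac{1}{2}\sum_{a,b}\pi_a\pi_b\|x_{j_a}-x_{j_b}\|^2$.
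Therefore
\[
w^2r^2=\frac{1}{t^2}\sum_{a,b}K_{j_aj_b}\geq\kappa\Big(1-\frac{1}{t}\Big)\geq\kappa^{5/4}.
\]
For every $i\in J$, it follows that
\[
\kappa^{3/4}
>\frac{1}{t}\sum_aK_{ij_a}
=\frac{w(\|x_i-o\|^2+r^2)}{2h_i}
\geq\frac{wr\|x_i-o\|}{h_i}
\geq\kappa^{5/8}\,\frac{\|x_i-o\|}{h_i},
\]
that is, $\|x_i-o\|<\kappa^{1/8}h_i$.
Thus, whenever $i\in J$ and $j$ is adjacent to $i$, adding $o$ to $\mathcal{C}$ would increase $\min\{K_{ij},1\}$ by at least
\[
g:=\min\{\kappa(\kappa^{-1/8}-1),\,1-\kappa^{3/4}\}>0.
\]
There are at least $|J|pn/2$ such pairs.
Since $o$ was not added, we have $\frac{1}{2}g(p/2)^{t+1}n^2<n^{3/2}$, which proves \eqref{eq.bootstrap}.
\end{proof}

\subsection{Transferring templates}

The next lemma provides an approximate copy of the symmetric $N\times N$ matrices in which bounded entries translate into small relative changes of all distances.

\begin{lemma}
\label{lem.copy}
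For every $\eta\in(0,1/2)$, there exists $\gamma\in(0,1/20)$ such that the following holds for all sufficiently large $n$.
Given affinely independent points $\{x_i\}_{i\in[n]}$ in $\mathbb{R}^{n-1}$ and $N\leq n^\gamma$, there is an $(n-1)\times N$ matrix $Q$ with orthonormal columns, and a linear map $A$ from symmetric matrices of order $N$ to symmetric matrices of order $n-1$, such that every $S$ satisfies
\begin{itemize}
\item[(a)]
$\|A(S)-QSQ^\top\|\leq(\eta/4)\|S\|_\infty$, and
\item[(b)]
$|(x_i-x_j)^\top A(S)(x_i-x_j)|\leq(1-\eta)^{-4}(N/n)\|S\|_\infty\|x_i-x_j\|^2$ for all $i,j\in[n]$.
\end{itemize}
\end{lemma}

The error in (a) may split the top eigenvalue of a template.
We restore its multiplicity with a fixed point argument.

\begin{proof}[Proof of Theorem~\ref{thm.transfer}]
Every $n$-point set is a limit of affinely independent sets in $\mathbb{R}^{n-1}$, and suitably normalized embeddings of these have a convergent subsequence.
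We may therefore assume affine independence and take $Q$ and $A$ from Lemma~\ref{lem.copy}.

Let $S$ be the template, and let $V$ be an $N\times k$ matrix with orthonormal columns in its $\theta$-eigenspace.
For each symmetric $k\times k$ matrix $\Delta$ with $\|\Delta\|\leq\eta$, put
\[
S_\Delta:=S+V(\eta I+\Delta)V^\top,
\qquad
E:=A(S_\Delta)-QS_\Delta Q^\top.
\]
Then $\|S_\Delta\|_\infty\leq1+2\eta\leq2$, and so $\|E\|\leq\eta/2$.
In an orthonormal basis that begins with the columns of $QV$, the matrix $QS_\Delta Q^\top$ is block diagonal.
Its first block is $(\theta+\eta)I+\Delta$, and its second block is a matrix $C\preceq\theta I$ that does not depend on $\Delta$.
Hence
\[
(\theta+\eta)I-A(S_\Delta)
=\left[\begin{array}{cc}-\Delta-E_{11}&-E_{12}\\-E_{21}&H\end{array}\right],
\qquad
H:=(\theta+\eta)I-C-E_{22}\succeq\frac{\eta}{2}I.
\]
The map $\Delta\mapsto-E_{11}-E_{12}H^{-1}E_{21}$ is continuous, and its values are symmetric with norm at most $\eta/2+(\eta/2)^2(2/\eta)=\eta$.
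By Brouwer's theorem, it has a fixed point $\Delta$.
At this point, the Schur complement of $H$ vanishes, and so
\[
T:=I-\frac{A(S_\Delta)}{\theta+\eta}
\]
is positive semidefinite of rank $n-1-k$.
By Lemma~\ref{lem.copy}(b), the map $x\mapsto T^{1/2}x$ multiplies each $\|x_i-x_j\|^2$ by a factor in $[1-\epsilon,1+\epsilon]$.
Finally, $\epsilon<1$ for large $n$, since $\theta\geq1$ and $N\leq n^\gamma$.
\end{proof}

To prove Lemma~\ref{lem.copy}, we need vectors that have mostly $\pm1$ entries and satisfy prescribed linear conditions.
We find them with the familiar principle that a point with too few active constraints can be improved, as in~\cite{BeckF:81} and Section~2 of~\cite{FickusJM:18}.

\begin{lemma}
\label{lem.flat}
Take unit vectors $\{z_i\}_{i\in[b]}$, a subspace $U\subseteq\mathbb{R}^b$ of codimension at most $\ell$, and $\eta\in(0,1)$.
There exists $u\in U\cap[-1,1]^b$ such that
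\[
\|u\|^2\geq b-\frac{\ell}{\eta}
\qquad\text{and}\qquad
(1-\eta)\Big\|\sum_iu_iz_i\Big\|^2\leq\|u\|^2.
\]
\end{lemma}

\begin{proof}
Let $u$ maximize the quadratic form $F(u)=\|u\|^2-(1-\eta)\|\sum_iu_iz_i\|^2$ over $U\cap[-1,1]^b$.
Then $F(u)\geq F(0)=0$, which is the second claim.
Let $I=\{i:|u_i|<1\}$.
The vectors $v\in U$ supported on $I$ form a space of dimension at least $|I|-\ell$.
For each such $v$, both $u+tv$ and $u-tv$ are feasible when $t$ is small, and so
\[
2t^2F(v)=F(u+tv)+F(u-tv)-2F(u)\leq0.
\]
The Gram matrix of $\{z_i\}_{i\in I}$ therefore has at least $|I|-\ell$ eigenvalues of size at least $1/(1-\eta)$.
Its trace is $|I|$, so $|I|-\ell\leq(1-\eta)|I|$.
This gives $|I|\leq\ell/\eta$, and the first claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.copy}]
Take $\delta$, $\mathcal{C}$ and $\{h_i\}_{i\in[n]}$ from Lemma~\ref{lem.centers}, and put
\[
\gamma=\delta/20,
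\qquad
r=\lceil n^{3\gamma}\rceil,
\qquad
b=\lceil n^{4\gamma}\rceil,
\qquad
\beta=(1-\eta)^2b.
\]
All implied constants below depend only on $\eta$.
\medskip

\noindent
\textbf{Step I:} Blocks.
Discard the indices with $h_i=0$, and assign each remaining index to a nearest member of $\mathcal{C}$.
Split the indices assigned to each center into blocks of size $b$, discarding the remainder, and then discard fewer than $N$ blocks so that the number $M$ of blocks is a multiple of $N$.
At most $(|\mathcal{C}|+N)b=O(n^{19/20})$ indices are lost, and so $Mb\geq(1-\eta)n$.
Denote the blocks by $\{B_p\}_{p\in[M]}$ and their centers by $\{o_p\}_{p\in[M]}$.
Give each block a label $a(p)\in[N]$, using each label $M/N$ times.
For $p\neq q$, call $(p,q)$ \textbf{good} if \eqref{eq.good pair} holds throughout $B_p\times B_q$, and \textbf{bad} otherwise.
There are at most $n^{2-\delta}$ bad pairs.
\medskip

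\noindent
\textbf{Step II:} One vector for each block.
Given $u\in\mathbb{R}^{B_p}$, extended by zero to $[n]$, affine independence provides a unique $y(u)\in\mathbb{R}^{n-1}$, linear in $u$, such that
\begin{equation}
\label{eq.dual vector}
\langle y(u),x_i-x_j\rangle=h_iu_i-h_ju_j
\qquad
\text{for all }i,j\in[n].
\end{equation}
We choose $u^{(p)}\in[-1,1]^{B_p}$ and $y_p:=y(u^{(p)})$ in order of $p$.
Having made the first $p-1$ choices, impose the following linear conditions on $u\in\mathbb{R}^{B_p}$:
\begin{itemize}
\item[(i)]
$\sum_{i\in B_p}u_i/h_i=0$;
\item[(ii)]
$y(u)$ is orthogonal to $\sum_{q<p,\,a(q)=a}y_q$ for each $a\in[N]$;
\item[(iii)]
$y(u)$ is orthogonal to $r$ leading eigenvectors of $\Sigma_{p-1}:=\sum_{q<p}y_qy_q^\top$.
\end{itemize}
These are $1+N+r\leq\eta^2b$ conditions.
Lemma~\ref{lem.flat}, applied to the unit vectors $z_i=(x_i-o_p)/h_i$, gives a solution $u\in[-1,1]^{B_p}$ with $\|u\|^2\geq(1-\eta)b$ and $(1-\eta)\|\sum_iu_iz_i\|^2\leq\|u\|^2$.
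By \eqref{eq.dual vector}, the difference $\langle y(u),x_i-o_p\rangle-h_iu_i$ does not depend on $i$, and so (i) implies
\[
\Big\langle y(u),\sum_{i\in B_p}u_iz_i\Big\rangle=\sum_{i\in B_p}\frac{u_i}{h_i}\cdot h_iu_i=\|u\|^2.
\]
Cauchy--Schwarz then gives $\|y(u)\|^2\geq(1-\eta)\|u\|^2\geq\beta$.
Scale $u$ down until $\|y(u)\|^2=\beta$, and multiply it by a uniformly random sign, independent of the past, to obtain $u^{(p)}$.
\medskip

\noindent
\textbf{Step III:} The maps $Q$ and $A$.
By (ii) and induction on $p$, the $N$ vectors $\sum_{a(p)=a}y_p$ are pairwise orthogonal, each with squared norm
\[
\tau:=\frac{M\beta}{N}\geq(1-\eta)^3\frac{n}{N}.
\]
Normalize them to form the columns of $Q$.
Then
\[
QSQ^\top=\frac{1}{\tau}\sum_{p,q\in[M]}S_{a(p)a(q)}\,y_py_q^\top,
\qquad\text{and we define}\qquad
A(S):=\frac{1}{\tau}\sum_{(p,q)\text{ good}}S_{a(p)a(q)}\,y_py_q^\top.
\]
Since the blocks are disjoint, \eqref{eq.dual vector} shows that $(x_i-x_j)^\top A(S)(x_i-x_j)$ vanishes unless $i\in B_p$ and $j\in B_q$ for some good pair $(p,q)$.
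In that case, it equals
\[
-\frac{2}{\tau}\,S_{a(p)a(q)}\,u^{(p)}_iu^{(q)}_j\,h_ih_j.
\]
Together with \eqref{eq.good pair} and the bound on $\tau$, this proves (b).
\medskip

\noindent
\textbf{Step IV:} The omitted terms.
We start with the terms where $p=q$.
Since $\operatorname{tr}\Sigma_{p-1}\leq M\beta$, condition (iii) gives $y_p^\top\Sigma_{p-1}y_p\leq M\beta^2/r$, and so
\[
\|\Sigma_p\|_F^2\leq\|\Sigma_{p-1}\|_F^2+\frac{2M\beta^2}{r}+\beta^2.
\]
Summing over $p$ and using $M\geq r$, we get $\|\Sigma_M\|\leq M\beta\sqrt{3/r}$.
Hence
\begin{equation}
\label{eq.diagonal}
\frac{1}{\tau}\Big\|\sum_pS_{a(p)a(p)}\,y_py_p^\top\Big\|
\leq\frac{\|\Sigma_M\|}{\tau}\|S\|_\infty
\leq N\sqrt{3/r}\,\|S\|_\infty
=O(n^{-\gamma/2})\|S\|_\infty.
\end{equation}
For the bad pairs, define
\[
w_{q,a}:=\sum_{\substack{p<q,\ a(p)=a\\(p,q)\text{ bad}}}y_p,
\qquad
L_{a,a'}:=\sum_{a(q)=a'}w_{q,a}\,y_q^\top.
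\]
Each $y_q$ has mean zero given the earlier signs, and $w_{q,a}$ is determined by those signs.
Both sums are therefore sums of martingale differences, and orthogonality gives
\[
\mathbb{E}\sum_{a,a'}\|L_{a,a'}\|_F^2
=\beta\sum_{q,a}\mathbb{E}\|w_{q,a}\|^2
\leq\beta^2n^{2-\delta}.
\]
Fix signs for which $\sum_{a,a'}\|L_{a,a'}\|_F^2\leq\beta^2n^{2-\delta}$.
Then Cauchy--Schwarz gives, for every $S$,
\begin{equation}
\label{eq.bad}
\frac{1}{\tau}\Big\|\sum_{(p,q)\text{ bad}}S_{a(p)a(q)}\,y_py_q^\top\Big\|
\leq\frac{2\|S\|_\infty}{\tau}\sum_{a,a'}\|L_{a,a'}\|_F
\leq\frac{2N^2n^{1-\delta/2}}{M}\|S\|_\infty.
\end{equation}
The last coefficient is $O(n^{6\gamma-\delta/2})=O(n^{-4\gamma})$.
Adding \eqref{eq.diagonal} and \eqref{eq.bad} proves (a) for large $n$.
\end{proof}

\appendix

\section{Summary of results for small $k$}

Table~\ref{table} lists the constants from Theorems~\ref{thm.exact} and~\ref{thm.main}(a).
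The limit in the third column is taken over all $n$, while the exact value in the fourth column holds when $n\geq k+2$ is a multiple of $L$.

\begin{table}[h]
\begin{center}
\begin{tabular}{rlccr}
$k$ & points in $\mathbb{R}^d$ & $\lim n(c(n,k)-1)$ & $\rho(n,k)^{-2}$ & $L$ \\ \hline
1 & $d+2$ & $1$ & $1-2/n$ & 2 \\
2 & $d+3$ & $3/2$ & $1-3/n$ & 3 \\
3 & $d+4$ & $3(\sqrt{5}-1)/2$ & $1-3(\sqrt{5}-1)/n$ & 12 \\
7 & $d+8$ & $14/5$ & $1-28/(5n)$ & 28 \\
23 & $d+24$ & $69/14$ & $1-69/(7n)$ & 552
\end{tabular}
\end{center}
\caption{\label{table}
{\small The cost of deleting $k$ dimensions. The value of $\rho(n,1)$ is due to Sch\"{u}tte~\cite{Schutte:63}.}}
\end{table}

\end{document}
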